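\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{An asymptotic formula for the span of Grassmann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R25, 14M15 (primary), 55T15, 55N34, 55Q50 (secondary)}

\begin{abstract}
The Grassmann manifold $G_{k,n}$ has a nowhere zero vector field exactly when $k$ and $n$ are odd. For odd $k,n\geq3$, let $2^\kappa$ be the highest power of $2$ dividing $\binom{n+k}{k}$. We prove that $G_{k,n}$ has $6\kappa-O(\kappa^{5/6})$ linearly independent vector fields. As $\kappa\to\infty$, this number is shown to be asymptotically maximal for every fixed $k$, for all $k$ when $n+k$ is a power of two, and for almost all pairs $(k,n)$.
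\end{abstract}

\maketitle

\section{Introduction}

The span of a closed manifold is the largest number of pointwise linearly independent vector fields on it. By the theorem of Adams \cite{AdamsVF}, the span of $S^{N-1}$ and of $\RP^{N-1}$ is $\rho(N)-1$. Here $\rho(N)=2\nu(N)+O(1)$ is the Radon--Hurwitz number and $\nu$ is the $2$-adic valuation. The Grassmann manifold $G_{k,n}$ of $k$-planes in $\R^{n+k}$ has positive span if and only if $k$ and $n$ are odd. Finding this span is the first of the problems that motivate the cohomology calculations of \cite{PPR}.

Leite and Miatello \cite{LM} showed that the Radon--Hurwitz matrices give $\rho(n+k)-1$ vector fields on $G_{k,n}$. Upper bounds were obtained from Stiefel--Whitney classes by Korba\v s \cite{Korbas}. These methods settle some cases in which the span is small; see the surveys \cite{KZ} and \cite{Sankaran}. For products of two projective spaces, Davis \cite{Davis} used $BP$-cohomology to improve the Stiefel--Whitney bounds exponentially.

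In this paper we show that for odd $k,n\geq3$ the relevant number is $\kappa=\nu\binom{n+k}{k}$. The span is always at least $6\kappa-O(\kappa^{5/6})$, and
\[\spn G_{k,n}=(6+o(1))\,\kappa\qquad(\kappa\to\infty)\]
holds for every fixed $k$, uniformly in $k$ when $n+k$ is a power of two, and for almost all pairs $(k,n)$. Thus a Grassmannian of odd-dimensional subspaces of $\R^{2^s}$, other than a projective space, has about three times as many vector fields as $S^{2^s-1}$.

The vector fields are obtained by showing that the obstruction to their existence has high Adams filtration and then applying a vanishing line. This strategy was used in the classification of highly connected manifolds by Stolz \cite{Stolz} and by Burklund, Hahn and Senger \cite{BHS}. Our vanishing line has slope $1/6$. It is modelled on the work of Mahowald \cite{Mahowald} and Burklund \cite{Burklund} on the stable stems, with the difference that for $k\geq3$ the image of $J$ gives no obstruction. The upper bound uses Euler classes in a complex oriented theory, as in \cite{Astey} and \cite{Davis}.

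Section 2 describes the obstruction and recalls some facts about Adams towers. Its filtration is estimated in Section 3, and the vanishing theorem is proved in Section 4. Section 5 contains the upper bound. In Section 6 these results are combined into the main theorem (Theorem \ref{main}).

\section{The Euler class $\theta_r$}

Throughout the paper $k$ and $n$ are odd, $N=n+k=2m$ and $\kappa=\nu\binom Nk$. All constants implied by $O(\cdot)$ are absolute. Ordinary (co)homology has coefficients in $\F_2$ unless stated otherwise, and $\Z_2$ denotes the $2$-adic integers. If $\gamma$ is the canonical bundle over $G_{k,n}$, the tangent bundle is $T=\gamma\otimes\gamma^\perp$, which is stably $N\gamma-\gamma\otimes\gamma$.

Let $L$ denote both the sign representation of the group $C_2$ of order two and the Hopf line bundle over $P=\RP^{r-1}$. A family of $r$ independent vector fields gives a nowhere zero section of $L\otimes T$ over $G_{k,n}\times P$. The Thom spectrum
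\[\cY(k,N)=(G_{k,n})^{L\otimes T-T}\]
has an action of $C_2$, so it defines a bundle of spectra over $P$. By Atiyah duality, the stable cohomotopy Euler class of $L\otimes T$ is a homotopy class of sections
\[\theta_r=\theta_r(k,N)\in\pi_0\Gamma(P;\cY(k,N)).\]
These classes are compatible as $r$ varies. In the metastable range they are complete obstructions.

\begin{theorem}[\cite{Crabb}, \cite{Koschorke}]\label{metastable}
If $2r+2<kn$ and $\theta_r=0$, then $\spn G_{k,n}\geq r$.
\end{theorem}

We apply this theorem for even $r$. Since $kn$ is odd, $C_2$ acts by $-1$ on the integral homology of $\cY(k,N)$, so the spectrum of sections is then contractible away from $2$. From now on all spectra are localized at $2$.

Let $H=H\F_2$ and let $I$ be the fibre of the unit $S\to H$. Put
\[\pi_j^f(X)=\pi_j(I^{f}\wedge X),\]
where $I^f$ is the smash power, and let $\tau:\pi_j^{f+1}\to\pi_j^f$ be induced by $I\to S$. A class has Adams filtration at least $f$ if it lifts to $\pi^f_j$. The same definition applies to sections of bundles of spectra. Multiplication by $2$ raises the filtration. If $X$ is built from $f$ $H$-modules by cofibre sequences, then $I^f\wedge X\to X$ is null. We index the Adams spectral sequence $E_i^{f,j}$ by the filtration $f$ and the stem $j$.

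\begin{lemma}\label{tower}
Let $X$ be bounded below and of finite type.
\begin{itemize}
\item[(a)] If $\tau^h$ vanishes on $\pi^f_j(X)$ for all $f\geq h$ and $j\leq w$, then $E_{h+1}^{f,j}=0$ for all $f\geq h$ and $j\leq w$.
\item[(b)] If $f_0\geq h$ and $E_{h+1}^{f,j}=0$ for all $f\geq f_0$, then $\tau^h$ vanishes on $\pi_j^f(X)$ for all $f\geq f_0$.
\item[(c)] If $E_2=E_\infty$, then the kernel of $\pi_j^f(X)\to\pi_j(X)$ is killed by $2$.
\end{itemize}
\end{lemma}

\begin{proof}
In the exact couple, $E_{h+1}$ consists of the classes whose boundary lies in the image of $\tau^h$, modulo the image of $\ker\tau^h$. This gives (a). By convergence, a class lying in the image of all powers of $\tau$ is zero. In (b), for every $y\in\pi_j^f$ there is $y'$ with $\tau^hy=\tau^{h+1}y'$, and we iterate. In (c), every $d_1$-cycle has zero boundary. Hence $\ker\tau^f=\ker\tau$, which is a quotient of an $E_1$-term.
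\end{proof}

We shall also need the following vanishing line. Recall that $Q_0$, $Q_1$ and $P^1_2$ are the only operations $P^s_t$ with $s<t$ of degree less than $7$.

\begin{theorem}[\cite{AD}]\label{AD}
There is a constant $b_0$ with the following property. If $X$ is connective, of finite type, and $H^*X$ is acyclic for $Q_0$, $Q_1$ and $P_2^1$, then $E_2^{f,j}(X)=0$ for $f\geq j/6+b_0$.
\end{theorem}

\section{The Adams filtration of $\theta_r$}

In this section $r\geq2$ is fixed and $l$ is the least integer with $2^{l-1}\geq r$. For $p>l$, let $\pi:Z\to P$ be the unitary frame bundle of $2^{p-2}(L\otimes\C)$. Then $2^{p-1}L$ is trivial over $Z$. We first show that little is lost by passing to $Z$.

\begin{lemma}\label{frame}
Let $\cY$ be a bundle of spectra over $P$, let $x\in\pi_0\Gamma(P;\cY)$ and let $f\leq p-l$. If $\pi^*x$ has filtration at least $f$, then so does $x$.
\end{lemma}

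\begin{proof}
Let $Z_j\to P$ be the homotopy fibre of the map $P\to BU$ classifying $2^j(L\otimes\C-\C)$. Let $K_j$ be the fibrewise cofibre of $\Sigma^\infty(Z_j)_+\to S$. Multiplication by $2$ on $BU$ gives maps $Z_j\to Z_{j+1}$ over $P$. We claim that $K_j\to H\wedge K_{j+1}$ is fibrewise null for $j\geq l-2$.

Put $B=\prod_{i\geq1}K(\F_2,2i)$. The total Chern class $BU\to B$ carries multiplication by $2$ to the map $\phi(c_1,c_2,\ldots)=(0,c_1^2,0,c_2^2,\ldots)$, and $\Omega\phi$ is null. Since $(1+w_1(L)^2)^{2^j}=1$, the composite $P\to BU\to B$ is null. A null-homotopy gives maps $Z_j\to P\times\Omega B$ and $Z_{j+1}\to P\times\Omega B$ which are compatible with $\mathrm{id}\times\Omega\phi$. So there are classes $y_i\in H^{2i-1}(Z_{j+1})$ which restrict to exterior generators of $H^*U$ and vanish on $Z_j$. The square-free monomials in the $y_i$ split $H\wedge(Z_{j+1})_+$ fibrewise into Eilenberg--MacLane spectra, with the monomial $1$ corresponding to the augmentation. All the other monomials vanish on $Z_j$, and the claim follows.

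Consequently, $S\to K_{p-2}$ lifts to $I^{p-l}\wedge K_{p-2}$. The same holds for the fibrewise cofibre $K$ of $\Sigma^\infty Z_+\to S$, because $Z\to Z_{p-2}$ is $2^{p-1}$-connected on fibres and $2^{p-1}\geq2r$. The image $\bar x$ of $x$ in $(S/I^f)\wedge\cY$ vanishes over $Z$, so it factors through $S\to K$. Hence $\bar x$ lifts to $I^f\wedge(S/I^f)\wedge\cY$. Since $S/I^f$ is built from $f$ $H$-modules, $\bar x=0$.
\end{proof}

\begin{lemma}\label{localize}
Let $N=2^p+N_0$ with $p>l$ and $N_0\geq0$. There are fibrewise maps $\iota_h:\cY(k-4h,N_0)\to\cY(k,N)$ over $Z$ such that
\[\pi^*\theta_r(k,N)=\sum_{0<k-4h<N_0}\binom{2^{p-2}}{h}\,\iota_h\,\pi^*\theta_r(k-4h,N_0).\]
If $N_0=2$ and $k=4h+1$ with $h<2^{p-2}$, then $4\,\iota_h\pi^*\theta_r(1,2)=0$.
\end{lemma}

\begin{proof}
Put $q=2^{p-1}$ and $\Lambda=\R\oplus L$. Over $Z$ we have $\R^N\cong\R^{N_0}\oplus(\Lambda\otimes\R^q)$. Rotation through a right angle is a map $\mathsf i:\Lambda\to L\otimes\Lambda$. Define $A:\R^N\to L\otimes\R^N$ to be zero on $\R^{N_0}$ and $j\mathsf i$ on $\Lambda e_j$, $1\leq j\leq q$. The compressions $V\to L\otimes V^\perp$ of $A$ form a section of $L\otimes T$. Its zeros are the subspaces
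\[V=V_0\oplus(\Lambda\otimes U),\]
where $V_0\subset\R^{N_0}$ and $U\subset\R^q$ is a coordinate subspace. The normal bundle of the zero set is
\[\eta=\mathrm{Hom}(V_0,\Lambda U^\perp)\oplus\mathrm{Hom}(\Lambda U,V_0^\perp)\oplus\mathrm{Hom}(\Lambda U,\Lambda U^\perp),\]
and the derivative $\varphi\mapsto A\varphi-\varphi A$ is an isomorphism $\eta\to L\otimes\eta$. So the Euler class is the sum, over all $U$, of the images of $\pi^*\theta_r(k-2\dim U,N_0)$ under the maps of Thom spectra defined by these isomorphisms.

Compare the derivative with the isomorphism given on the three summands by $\mathsf i\varphi$, $-\varphi\mathsf i$ and $\mathsf i\varphi$. The latter is defined for all subspaces $U\subset\R^q$. Hence, up to homotopy, the resulting map of Thom spectra depends only on $\dim U$. We call it $\iota_h$ when $\dim U=2h$. The two isomorphisms differ by positive scalars, except on the $\mathsf i$-linear maps $\Lambda e_i\to\Lambda e_j$. These maps form a copy of $\Lambda$, on which the scalar is $j-i$.

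The automorphism $-1$ of $\Lambda$ represents $\epsilon=\mathrm{tr}(1)-1\in\pi^0(P)$, where $\mathrm{tr}$ is the transfer of $S^{r-1}\to P$. Each class $\theta=\theta_r(k-2\dim U,N_0)$ vanishes over $S^{r-1}$, since the Grassmannian in question has a nowhere zero vector field. Thus $\epsilon\theta=-\theta$. Therefore $U$ contributes one sign for each pair $i>j$ with $e_i\in U$ and $e_j\notin U$. The sum of these signs over all $U$ of a given dimension is a Gaussian binomial coefficient evaluated at $-1$. It is $\binom{q/2}{h}$ in dimension $2h$, and zero in odd dimensions. This proves the formula.

For the last statement, choose $e_j\in U^\perp$. Let $g$ act as a reflection on $\R^2$, as $-1$ on the trivial summand of $\Lambda e_j$, and as the identity elsewhere. It is a rotation in a trivial plane, so $g\iota_h\simeq\iota_h$. The reflection of $\R^2$ preserves $\theta=\pi^*\theta_r(1,2)$, and $g$ replaces $\mathsf i$ by $-\mathsf i$ on $\Lambda e_j$. The bundle $\mathrm{Hom}(\Lambda U,\Lambda e_j)$ is an even multiple of $\Lambda$. Hence $\iota_h\theta=\iota_h(u\theta)$, where $u\in\pi^0(\RP^1\times P)$ is represented by $-1$ on $\gamma\otimes\Lambda$. Write $u=\epsilon(1+v)$ with $v\in\pi^0(S^1\wedge P_+)$. From $u^2=1$ and $v^2=0$ we get $2v=0$. So $2\iota_h\theta=2\iota_h(\epsilon\theta)=-2\iota_h\theta$.
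\end{proof}

\begin{proposition}\label{filtration}
The class $\theta_r(k,N)$ has filtration at least $\kappa-l$.
\end{proposition}

\begin{proof}
Let $\kappa_l(k,N)$ be the number of $j>l$ with $(k\bmod 2^j)>(N\bmod2^j)$. By Kummer's theorem, $\kappa_l(k,N)\geq\kappa-l$. We prove by induction on $N$ that the filtration is at least $\kappa_l(k,N)$.

Let $N=2^p+N_0$ with $0\leq N_0<2^p$. Only $j\leq p$ are counted, so we may assume that $p>l$, and then $\kappa_l(k,N)\leq p-l$. For $0\leq h\leq2^{p-2}$, put $p'=\min\{p,\nu(4h)\}$. The pairs $(k,N)$ and $(k-4h,N_0)$ agree modulo $2^{p'}$, so
\[\kappa_l(k,N)\leq\kappa_l(k-4h,N_0)+p-p'=\kappa_l(k-4h,N_0)+\nu\binom{2^{p-2}}h.\]
Thus each summand in Lemma \ref{localize} has filtration at least $\kappa_l(k,N)$, and Lemma \ref{frame} applies.
\end{proof}

\section{A vanishing theorem}

In this section $k\geq3$ and $r$ is even. We extend $T=N\gamma-\gamma\otimes\gamma$ over $BO(k)$ and put
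\[\cY=BO(k)^{L\otimes T-T},\qquad X_r=\Gamma(\RP^{r-1};\cY),\qquad Y_r=(S^{-rL}\wedge\cY)_{hC_2}.\]
Dualizing $S(rL)_+\to S^0\to S^{rL}$ gives cofibre sequences
\begin{equation}\label{cofibre}
Y_0\to X_r\to\Sigma Y_r.
\end{equation}
Restriction of sections corresponds to the maps between the $Y_r$ induced by powers of $\sigma:S^0\to S^L$. The spectrum $Y_r$ is the Thom spectrum over $BO(k)\times\RP^\infty$ of $W+L+1$, where
\[W=(L-1)\otimes(T+1)-(r+2)L.\]
On the diagonal subgroup of $O(k)\times C_2$, the virtual representation $W$ is divisible by $2$. So $Q_0$ and $Q_1$ vanish on its Thom class, and
\begin{equation}\label{E1}
H^*Y_r\cong\Sigma^{-r-1}H^*BO(k)\otimes\widetilde H^*\RP^\infty
\end{equation}
as modules over the exterior algebra $E[Q_0,Q_1]$. In particular, $\Sigma^rY_r$ is connective and $Q_0$-acyclic.

Above a line of slope $1/6$, we shall prove that the image of the Euler class in $\pi_{-1}^f(Y_r)$ is divisible by a power of $2$ which, together with a power of $\tau$, kills the whole group. Both statements use a variant of the idempotents of J.~Smith \cite[Appendix C]{Ravenel}.

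\begin{lemma}\label{smith}
Let $V$ be an $\F_2$-vector space of dimension $d$, let $h\geq1$, and put $M=(2^h-1)\binom d2$. There is an idempotent $e\in\Z_{(2)}[\Sigma_M]$ such that $eV^{\otimes M}$ has dimension $2^{h\binom d2}$ and is projective over every closed subgroup scheme of the $h$-th Frobenius kernel of $GL(V)$.
\end{lemma}

\begin{proof}
The partition $\delta=(d-1,\ldots,1,0)$ is a $2$-core, so the Steinberg module $St_1$, of highest weight $\delta$, is a summand of $V^{\otimes\binom d2}$. The Steinberg module $St_h$ is the indecomposable tilting module of highest weight $(2^h-1)\delta$. It has the stated dimension and is projective over the $h$-th Frobenius kernel \cite[II.3.18, II.10.2, II.E]{Jantzen}. It is a summand of the tilting module $St_1^{\otimes(2^h-1)}$, and so of $V^{\otimes M}$. The map $\F_2[\Sigma_M]\to\mathrm{End}_{GL(V)}(V^{\otimes M})$ is onto \cite{DP}, so the projection onto $St_h$ comes from an idempotent. This lifts to $\Z_{(2)}[\Sigma_M]$, because $\Q$ is a splitting field for $\Sigma_M$.
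\end{proof}

The next proof applies these idempotents equivariantly, as Kuhn and Lloyd do in \cite{KL}, and uses a thick subcategory argument in the manner of \cite{HPS}.

\begin{lemma}\label{divisible}
There is an even absolute constant $b$ such that, for $r\geq b$ and $f\geq r/6+b$,
\[(\tau\sigma)^b\,\pi_{-1}^f(Y_r)\subseteq2\,\pi_{-1}^{f-b}(Y_{r-b}).\]
\end{lemma}

\begin{proof}
Call a finite spectrum $V$, with trivial action, negligible if there is $b$ such that
\[(\tau\sigma)^b:\pi_j^f\big((V\wedge\cZ)_{hC_2}\big)\to\pi_j^{f-b}\big((S^{bL}\wedge V\wedge\cZ)_{hC_2}\big)\]
is zero for all $f\geq\max\{j,0\}/6+b$ and all connective $\cZ$ of finite type with $C_2$-action. Negligible spectra are closed under shifts, retracts and cofibres; in a cofibre sequence the constants add. It suffices to show that $S/2$ is negligible, since we may then take $\cZ=\Sigma^rS^{-rL}\wedge\cY$. By the thick subcategory theorem \cite{HS}, it is enough to find one negligible spectrum that is not $K(1)$-acyclic.

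Let $C_2$ act linearly on $\RP^4$ with fixed set $\RP^2\sqcup\RP^1$. Both spaces have cohomology of dimension $5$. Take $e$ from Lemma \ref{smith} with $d=5$ and $h=2$. It defines stable retracts $V$ of $(\RP^4)^M_+$ and $V'$ of $(\RP^2\sqcup\RP^1)^M_+$, both with nonzero cohomology. The Atiyah--Hirzebruch spectral sequence for $K(1)$ collapses for $\RP^2\sqcup\RP^1$, hence for its powers and their retracts. So $K(1)_*V'\neq0$.

The Milnor coaction on $H^*\RP^4$ is $x\mapsto x+\xi_1x^2+\xi_2x^4$. It embeds the group schemes $\mathrm{Spec}\,\F_2[\xi_1]/(\xi_1^2)$ and $\mathrm{Spec}\,\F_2[\xi_2]/(\xi_2^4)$ in the second Frobenius kernel of $GL_5$. So $H^*V$ is free over $E[Q_0]$ and over $E[Q_1,P^1_2]$. The map $H^*(V_{hC_2})\to H^*V$ is onto, as it is for $\RP^4$. By the Leray--Hirsch theorem, $H^*((V\wedge\cZ)_{hC_2})$ has a filtration over the Steenrod algebra with quotients $H^*V\otimes H^i(\cZ_{hC_2})$. By Theorem \ref{AD} and Lemma \ref{tower}(b), $\tau$ vanishes on $\pi_j^f((V\wedge\cZ)_{hC_2})$ for $f\geq\max\{j,0\}/6+b_0+1$.

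Finally, $(\RP^4)^M$ is obtained from its fixed set by attaching finitely many free cells. For large $b$, therefore, $\sigma^b:V'\to S^{bL}\wedge V'$ factors through $V$. Hence $V'$ is negligible.
\end{proof}

We turn to exponents. Let $\psi=\psi^3$ be the stable Adams operation, let $J$ be the fibre of $\psi-1:ko\to ko\langle1\rangle$, and let $C$ be the fibre of a lift $S\to J$ of the unit. Here $ko\langle1\rangle$ is the fibre of $ko\to H\Z$. The spectrum $C$ is $(-1)$-connective.

\begin{lemma}\label{kuC}
For $w\geq2$ there is $h=O(\log^2w)$ such that $E_{h+1}^{f,j}(ku\wedge C\wedge Z)=0$ for all $f\geq h$, all $j\leq w$ and all connective $Z$ of finite type.
\end{lemma}

\begin{proof}
Write $ku_*=\Z_{(2)}[u]$. We use the following results of Adams \cite[Part III, \S\S16--17]{AdamsBlue}. The torsion in $ku_*ku$ and in $ku_*H\Z$ is killed by the ideal $(2,u)$. Modulo torsion, $ku_*H\Z=\Z_{(2)}[u/2]$, and $ku_*ku$ consists in each degree of the homogeneous $g\in\Z_{(2)}[u/2,v/2]$ with $g(1,i)\in\Z_{(2)}$ for all odd $i$.

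Since $ku\simeq ko\wedge C\eta$, the $ku$-module $ku\wedge ko$ is a retract of $ku\wedge ku$. So $ku_*ko$ modulo torsion is the lattice $\mathcal L$ of those $g$ which are even in $v$. The map to $ku_*H\Z$ sets $v=0$. Its cokernel is killed by a bounded power of $(2,u)$, because $(v^2-u^2)/4\in\mathcal L$. Thus, up to kernels and cokernels killed by a bounded power of $(2,u)$, the map $ku_*ko\to ku_*ko\langle1\rangle$ is
\[\mathcal L\to\mathcal L^0=\{g\in\mathcal L\mid g(u,0)=0\},\qquad g\mapsto g(u,3v)-g(u,v).\]
Its kernel is $ku_*$. An element $g=\sum_{i=1}^dg_iu^{d-i}v^i$ of $\mathcal L^0$ is the image of the rational polynomial
\[G=\sum_{i=1}^dg_iu^{d-i}\frac{v^i-u^i}{3^i-1}.\]
We have $G(1,3^j)=\sum_{i<j}g(1,3^i)\in\Z_{(2)}$. The numbers $\pm3^j$ are dense in $\Z_2^\times$, so $G(1,i)\in\Z_{(2)}$ for all odd $i$. Since $\nu(3^i-1)\leq\nu(i)+2$, we get $(2,u)^cG\subseteq\mathcal L$ for $c\geq\log_2d+2$.

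Let $K$ be the $w$-th Postnikov section of the $ku$-module $ku\wedge C$. We have shown that $(2,u)^c$ kills $\pi_*K$ for some $c=O(\log w)$. The graded ring $ku_*$ has global dimension $2$, so a composite of three $ku$-module maps, each zero on homotopy, is null. Hence $2^{3c}$ and $u^{3c}$ are null on $K$, and $K$ is a retract of $K\wedge_{ku}ku/(2^{3c},u^{3c})$. This spectrum is built from $h=9c^2$ $H$-modules, so $I^h\wedge K\to K$ is null. Now apply Lemma \ref{tower}(a).
\end{proof}

\begin{lemma}\label{BPC}
Let $w$, $h$ and $Z$ be as in Lemma \ref{kuC}, and let $Z$ be $Q_0$-acyclic. Then $\tau^h$ vanishes on $\pi_j^f(BP\wedge C\wedge Z)$ for $j\leq w$ and $f\geq w/6+(h+1)^2$.
\end{lemma}

\begin{proof}
Put $X=C\wedge Z$. The groups $E_2(BP\wedge X)=\Ext_{E[Q_0,Q_1,\ldots]}(H^*X,\F_2)$ form a module over $R=E_2(BP)=\F_2[q_0,q_1,\ldots]$, where $q_i$ has filtration $1$ and stem $2^{i+1}-2$. We have $H_*ku=\F_2[\zeta_1^2,\zeta_2^2,\zeta_3,\ldots]$, where the $\zeta_i$ are the conjugates of the $\xi_i$. With $t_i=\zeta_i^2$ and $t_0=1$, the Koszul complex gives
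\[R'=E_2(ku\wedge BP)=R[t_1,t_2,\ldots]/(\rho_2,\rho_3,\ldots),\qquad\rho_j=\sum_{i=0}^jq_it_{j-i}^{2^i}.\]
This ring lies in even stems, so it consists of permanent cycles.

Every fibre of $R[q_1^{-1}][t_1,\ldots,t_j]/(\rho_2,\ldots,\rho_j)$ over $R[q_1^{-1}]$ is nonempty of dimension one. Indeed, where $q_0\neq0$ the equations determine $t_2,\ldots,t_j$, and where $q_0=0$ they are successive quadratic equations for $t_1,\ldots,t_{j-1}$. These algebras are thus relative complete intersections, and faithfully flat. So is their colimit $R'[q_1^{-1}]$. It follows that the product map
\[R'[q_1^{-1}]\otimes_RE_i(BP\wedge X)\to E_i(ku\wedge BP\wedge X)[q_1^{-1}]\]
is an isomorphism. For $i=2$ this is seen by filtering $H_*X$ by degree, and flatness passes it from each page to the next. By faithful flatness, $E_i(BP\wedge X)[q_1^{-1}]$ injects into the right-hand side.

Multiplication by $q_1$ on $E_2(BP\wedge X)$ fits into a long exact sequence with $\Ext_{E[Q_0,Q_2,Q_3,\ldots]}(H^*X,\F_2)$. These groups vanish for $f>(j+1)/6$, because $H^*X$ is $Q_0$-acyclic and $q_2,q_3,\ldots$ have stems at least $6$. So $q_1$ is bijective on $E_2^{f,j}$ for $f\geq j/6+1$. By induction on $i$, it is bijective on $E_i^{f,j}$ for $f\geq j/6+i^2$. In the stated range, therefore, $E_{h+1}^{f,j}(BP\wedge X)$ injects into $E_{h+1}^{f,j}(ku\wedge BP\wedge X)$. This group is zero by Lemma \ref{kuC}, and Lemma \ref{tower}(b) completes the proof.
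\end{proof}

\begin{proposition}\label{expC}
For $w\geq2$ there is $c=O(w^{5/6})$ such that $2^c\tau^c$ vanishes on $\pi_j^f(C\wedge Z)$ for all $j\leq w$, all $f\geq w/6+c$ and all connective $Q_0$-acyclic $Z$ of finite type.
\end{proposition}

\begin{proof}
Let $q=2^g$ be the least power of two with $q\geq w^{1/5}$. Let $\mathcal P=H^*BP$ be the Hopf algebra dual to $\F_2[\xi_1^2,\xi_2^2,\ldots]$. Let $\mathcal P'$ be the sub-Hopf algebra dual to the quotient $\F_2[\xi_1^2,\ldots,\xi_g^2]/(\xi_i^{2^{g+2-i}})$. The quotient $\mathcal P/\!/\mathcal P'$ vanishes in degrees strictly between $0$ and $2q$.

The coaction $x\mapsto\sum\xi_i^2x^{2^i}$ on $H^*\CP^q$ embeds the group scheme of $\mathcal P'$ in the $g$-th Frobenius kernel of $GL_{q+1}$. Lemma \ref{smith} gives a retract $F$ of a smash power of $\CP^q_+$ with $H^*F$ free over $\mathcal P'$. It has only even cells, dimension $d=O(q^4)$, and Euler characteristic $2^{g\binom{q+1}2}$.

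Put $F_0=F$. Suppose that $H^*F_i$ is even, free over $\mathcal P'$, and zero below degree $2qi$. The surjection from the free $\mathcal P$-module
\[\mathcal P\otimes_{\mathcal P'}H^*F_i\cong(\mathcal P/\!/\mathcal P')\otimes H^*F_i\]
onto $H^*F_i$ is realized by a map from $F_i$ to a wedge of suspensions of $BP$, since $BP^*F_i\to H^*F_i$ is onto. Let $F_{i+1}$ be its cofibre. Then $H^*F_{i+1}$ is the tensor product of $H^*F_i$ with the positive part of $\mathcal P/\!/\mathcal P'$, so the induction continues. We obtain a tower $\cdots\to\Sigma^{-1}F_1\to F$ in which $\Sigma^{-i}F_i$ is $(2q-1)i$-connective and the layers are wedges of nonnegative suspensions of $BP$.

Smash this tower with $C\wedge\Sigma^dDF\wedge Z$, where $DF$ is the dual of $F$. Only $O(w/q)$ layers matter in stems at most $w+d$. Applying Lemma \ref{BPC} to each of them, we find $c=O(w^{4/5}\log^2w)$ such that $\tau^c$ vanishes on $\pi^f_j(F\wedge DF\wedge C\wedge Z)$ for $j\leq w$ and $f\geq w/6+c$. The composite $S\to F\wedge DF\to S$ is multiplication by the Euler characteristic of $F$. Since $g\binom{q+1}2=O(w^{2/5}\log w)$, the proposition follows.
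\end{proof}

It remains to treat $J\wedge Y_r$, and this is where $k\geq3$ is needed. Let $k=2a+1$ and $A=SO(2)^a\times O(1)\subset O(k)$, with basic characters $\lambda_1,\ldots,\lambda_a,\varepsilon$. On $A$, the virtual representation $T+1$ underlies a virtual complex representation $\Xi=\sum m_\lambda\lambda$. Put $z_i=\lambda_i-1$, $\fn=(2,z_1,\ldots,z_a)$, $\psi(\lambda)=\lambda^3$, and
\[\varrho=\prod_\lambda\left(\frac{1-\lambda+\lambda^2}{1+\lambda+\lambda^2}\right)^{m_\lambda}.\]

\begin{lemma}\label{weights}
Give $\varepsilon$ one of the values $\pm1$, and let $s\geq1$. If $F\in\Z_2[[z_1,\ldots,z_a]]$ and $\varrho\,\psi(F)-F\in\fn^s$, then the $\fn$-adic order of $F$ is at least $s-\log_2s-4$.
\end{lemma}

\begin{proof}
Let $o$ be the order, and assume that $c=s-o>2$. Put $G(y)=2^{-o}F(2y)$. The coefficients of $G$ lie in $\Z_2$ and tend to zero, and $G\bmod2$ is a nonzero polynomial of degree at most $o$. Also, $\varrho\,\psi(G)\equiv G\pmod{2^c}$.

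Let $g\in A$ have the given value of $\varepsilon$, and let $g^2=1$. Substitute $\lambda_i=\lambda_i(g)e^{2x_i}$. Then $y_i=(\lambda_i-1)/2$ lies in $\Z_2[[x_i]]$ and has odd linear coefficient. So $G$ becomes an element of $\Z_2[[x_1,\ldots,x_a]]$ whose reduction mod $2$ has order $n_g$ with $0\leq n_g\leq o$. The operation $\psi$ becomes $x\mapsto3x$.

Each character becomes $\lambda=\lambda(g)e^{2\ell}$ with $\ell$ a linear form. The series $\phi(\ell)=\tanh(\ell)/\ell$ is a unit of $\Z_2[[\ell]]$, and
\[\frac{1-\lambda+\lambda^2}{1+\lambda+\lambda^2}=\left(\frac{\phi(\ell)}{3\,\phi(3\ell)}\right)^{\lambda(g)},\]
also when $\ell=0$. Hence $\varrho=3^{-\Xi(g)}\Phi/\psi(\Phi)$ for a unit $\Phi$, where $\Xi(g)$ is the value of the character of $\Xi$. So $\psi(G/\Phi)\equiv3^{\Xi(g)}G/\Phi\pmod{2^c}$. An odd coefficient in degree $n_g$ now gives $3^{n_g}\equiv3^{\Xi(g)}\pmod{2^c}$, and thus
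\[n_g\equiv\Xi(g)=\tfrac12\big(N\,\mathrm{tr}\,g-(\mathrm{tr}\,g)^2+1\big)\pmod{2^{c-2}}.\]
The possible traces are $\varepsilon+2a-4j$ for $0\leq j\leq a$. Since $a\geq1$, we can choose $g$ and $g'$ with $\mathrm{tr}\,g=\pm1$ and $\mathrm{tr}\,g'=-3\,\mathrm{tr}\,g$. Then $3\,\Xi(g)+\Xi(g')=-4$. So $2^{c-2}$ divides the positive integer $3n_g+n_{g'}+4$, which is at most $4s$.
\end{proof}

\begin{proposition}\label{expJ}
For $r=2s\geq2$ and $f\geq1$, the group $\pi_{-1}^f(J\wedge Y_r)$ is killed by $2^c$ with $c=O(\log r)$.
\end{proposition}

\begin{proof}
Write $Y=Y_r$, and let $Y'$ be the corresponding Thom spectrum over $BA\times\RP^\infty$. It satisfies the analogue of (\ref{E1}).

We begin with $Q_1$-homology. On $\bigoplus_kH_*BO(k)=\F_2[\beta_0,\beta_1,\ldots]$, the operation $Q_1$ is the derivation with $Q_1\beta_{2j}=\beta_{2j-3}$ for $j\geq2$ which vanishes on the other generators. Its homology is $\F_2[\beta_0,\beta_2,\beta_4^2,\beta_6^2,\ldots]$. The generator of $H_{4j}BSO(2)$ pairs nontrivially with the $Q_1$-cocycle $w_2^{2j}$, so it maps to the class of $\beta_{2j}^2$. The classes $\beta_0$ and $\beta_2$ come from $BO(1)$. Hence $BA\to BO(k)$ is onto in $Q_1$-homology. By (\ref{E1}), the same holds for $Y'\to Y$, and both spectra have $Q_1$-homology only in odd degrees.

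Next consider the Adams spectral sequence of $ku\wedge Y$, with $E_2=\Ext_{E[Q_0,Q_1]}(H^*Y,\F_2)$. Since $Y$ is $Q_0$-acyclic, each stem is finite, and $q_1:E_2^{i,j}\to E_2^{i+1,j+2}$ is onto for $i\geq0$ and injective for $i\geq1$. For $i\geq0$ there is an exact sequence
\[E_2^{i,j}\xrightarrow{q_0}E_2^{i+1,j}\to H_{j-2i-2}(Y;Q_1)\to E_2^{i+1,j-1}\xrightarrow{q_0}E_2^{i+2,j-1}.\]
So $q_0$ is onto in even stems. In odd stems it is injective in positive filtration, and these groups therefore vanish. Classes in odd stems are then killed by $q_1$, so there are no differentials. All this holds for $Y'$ too. The map from $Y'$ is onto on $\ker q_0$ in positive filtration. By downward induction on $i$, it is onto on $E_2^{i,j}$ for $i\geq1$.

Let $\mathcal F^f$ denote the Adams filtration. We conclude that $\mathcal F^fku_{-1}Y=0$, and that $\mathcal F^fku_0Y$ is a quotient of $\mathcal F^fku_0Y'=2^fku_0Y'$. Also, $\mathcal F^1ku_*Y'$ injects into $K_*Y'$. Hence $\mathcal F^fku_0Y$ is a $\psi$-equivariant quotient of the image $\Lambda$ of $ku_0Y'$ in $K_0Y'$.

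The group $K_0Y'$ is torsion, and its Pontryagin dual is the $2$-adic group $K^1Y'$. The pairing between them is $\psi$-invariant. Over $BA\times\RP^\infty$ the bundle $W$ is complex, with Thom class $U$, and
\[K^1Y'=R\cdot(1-L)U,\qquad R=\Z_2[[z_1,\ldots,z_a]][\varepsilon]/(\varepsilon^2-1).\]
The operation $\psi$ multiplies the Thom class of a line bundle $\lambda$ by $1+\lambda+\lambda^2$, and $L$ acts on $1-L$ by $-1$. So $\psi$ acts on $K^1Y'\cong R$ by $F\mapsto\varrho\,\psi(F)$.

We claim that the annihilator $\mathfrak a\subset R$ of $\Lambda$ satisfies
\begin{equation}\label{ann}
\fn^{s+1}R\subseteq\mathfrak a\subseteq\fn^{s-b_1}R
\end{equation}
for an absolute constant $b_1$. Let $\Lambda_i$ be the image of $ku_{2i+1}(\RP^\infty_+\wedge\RP^\infty)$ in $K_1(\RP^\infty_+\wedge\RP^\infty)\cong(\Z/2^\infty)^2$. These subgroups increase, exhaust the group, and vanish for $i<0$. They satisfy $2\Lambda_{i+1}=\Lambda_i$, because $q_0$ and $q_1$ are onto as above. So $\Lambda_i$ is killed by $2^{i+1}$, and it contains all elements of order at most $2^{i-b_1}$ for some $b_1$. By the Thom and K\"unneth isomorphisms, $\Lambda$ is the direct sum of copies of $\Lambda_{s-|\alpha|}$, one dual to each monomial $z^\alpha$. This proves (\ref{ann}).

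The cokernel of $\psi-1$ on $\Lambda$ is dual to the invariants of $R/\mathfrak a$. By (\ref{ann}) and Lemma \ref{weights}, applied with both values of $\varepsilon$, it is killed by $2^{O(\log r)}$. By Lemma \ref{tower}(c), the same holds for the cokernel of $\psi-1$ on $\pi_0^f(ku\wedge Y)$, and $\pi_{-1}^f(ku\wedge Y)$ is killed by $2$.

The maps $ko\to ku\to ko$ commute with $\psi$ and compose to $2$, so replacing $ku$ by $ko$ costs a factor of $2$. The groups $\pi_*^f(H\Z\wedge Y)$ are killed by $2$, since $I^f\wedge Y$ is $Q_0$-acyclic. So replacing the target $ko$ by $ko\langle1\rangle$ also costs a bounded factor. The exact sequence for $J$ gives the result.
\end{proof}

We can now prove the vanishing theorem.

\begin{theorem}\label{vanishing}
There are absolute constants $r_0$ and $c_1$ with the following property. Let $k\geq3$, let $r\geq r_0$ be even, and let $n>2r+2$. If $\theta_{2r}$ has filtration at least $r/6+c_1r^{5/6}$, then $\spn G_{k,n}\geq r$.
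\end{theorem}

\begin{proof}
By Propositions \ref{expC} and \ref{expJ}, there is $c=O(r^{5/6})$ such that $2^c\tau^c$ vanishes on $\pi_{-1}^f(Y_r)$ for $f\geq r/6+c$. Put $r'=r+bc$, with $b$ from Lemma \ref{divisible}. For large $r$ we have $r'\leq2r$, so $\theta_{r'}$ lifts to a class $x\in\pi_0^f(X_{r'})$ with $f\geq r/6+c_1r^{5/6}$. Let $\bar x$ be its image in $\pi_{-1}^f(Y_{r'})$.

If $c_1$ is large enough, Lemma \ref{divisible} applies $c$ times in succession. So $(\tau\sigma)^{bc}\bar x$ is divisible by $2^c$, and is therefore killed by $\tau^c$. By (\ref{cofibre}), the restriction of $\tau^{bc+c}x$ to $X_r$ comes from $\pi_0^{f'}(Y_0)$, where $f'=f-bc-c\geq1$. The spectrum $Y_0$ is connective with $\pi_0Y_0=\Z/2$, and $\pi_0I=2\pi_0S$. Hence $\tau$ vanishes on this group, and $\theta_r$ maps to zero in $\pi_0X_r$. Since $G_{k,n}\to BO(k)$ is $n$-connected, $\theta_r=0$. Now apply Theorem \ref{metastable}.
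\end{proof}

\section{An obstruction in elliptic cohomology}

In this section $k=2a+1$ and $n=2b+1$, so that $m=a+b+1$. We suppose that $G_{k,n}$ has $r$ independent vector fields, and we put $s=\lfloor r/2\rfloor+1$.

Let $E$ be the Morava $E$-theory of the universal deformation of a supersingular elliptic curve over $\F_4$. We write the curve in Weierstrass form, with the usual formal coordinate $z$, formal sum $+_F$ and formal inverse $\bar z$. The theory $E$ has Thom classes for complex bundles and, by \cite{AHR}, for string bundles.

Let $D$ be the $E^0$-algebra of Drinfeld level $2$ structures, with universal basis $x,t$, and put $y=x+_Ft$. Then $D$ is a complete regular local ring with parameters $x$ and $t$, and the series $[2](z)$ is a unit multiple of $z(z-x)(z-t)(z-y)$ \cite[Chapter 5]{KM}. So $2$ is a unit multiple of $xty$, and
\begin{equation}\label{D}
D=\mathbb W[[x,t]]/(2-xtY).
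\end{equation}
Here $\mathbb W$ is the ring of Witt vectors of $\F_4$, and $Y\in(x,t)$ represents a unit multiple of $y$. The linear part of $Y$ is $u_0(x+t)$ mod $2$, with $u_0\neq0$. By the order of an element of $D$ we mean its order with respect to the maximal ideal. The associated graded ring is $\F_4[x,t]$, and $2$ has order $3$.

Let $D_1\subset D$ be the image of $E^0\RP^\infty=E^0[[t]]/([2](t))$. Let $Z(z)=z^2+\cdots$ be the reciprocal of the first Weierstrass coordinate. Put $\alpha=Z(t)$ and $\zeta=Z(x)$; their initial forms are $t^2$ and $x^2$. Translation by $t$ induces an involution of the $Z$-line which takes $0$ to $\alpha$. Thus $Z^*=Z(z+_Ft)$ satisfies $Z+Z^*-\alpha=\beta ZZ^*$ for a constant $\beta$. The series $ZZ^*$ has a unit coefficient, so $\beta\in D_1$. Define
\[B(Z,Z')=Z+Z'-\beta ZZ'-\alpha,\qquad p(Z,Z')=\frac{B(Z,Z')}{Z-Z'}.\]
By Weierstrass preparation, $Z(z)-Z(z')$ is a unit multiple of $(z'+_Fz)(z'+_F\bar z)$. Since $B(Z,Z')=(1-\beta Z')(Z-Z'^*)$, we get
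\begin{equation}\label{p}
p(Z(z),Z(z'))=\text{unit}\cdot\frac{(z'+_Fz+_Ft)(z'+_F\bar z+_Ft)}{(z'+_Fz)(z'+_F\bar z)}.
\end{equation}

Identify $\R^N$ with $\C^m$. Let $\xi$ be the Hopf bundle over $\RP^{N-1}$, and let $Q$ be the orthogonal complement of the complex line spanned by $\xi$. If $z_1,\ldots,z_{a+b}$ are the Chern roots of $Q$, put $Z_i=Z(z_i)$. We evaluate symmetric series in the $z_i$ in the ring $D/(x^m,t^s)$, using $Q\oplus(\xi\otimes\C)=\C^m$ and taking $x$ for the Euler class of $\xi\otimes\C$.

\begin{lemma}\label{genus}
Let $f$ be a symmetric polynomial in $a$ variables over $D_1[Z_1+\cdots+Z_{a+b}]$, and put
\[\Phi(f)=\sum_{|K|=a}f(Z_K)\prod_{i\in K,\ j\notin K}p(Z_i,Z_j),\]
where $K$ runs through the subsets of $\{1,\ldots,a+b\}$. Then $y^m\Phi(f)=0$ in $D/(x^m,t^s)$.
\end{lemma}

\begin{proof}
Let $X\to\RP^{N-1}$ be the bundle of real $2a$-planes $V'\subset Q$. Let $V''$ be the complement of $V'$ in $Q$, and let $T_v=V'\otimes V''$ be the vertical tangent bundle. The subspaces $\xi\oplus V'$ define a map $X\to G_{k,n}$. It pulls $T\oplus\R$ back to
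\[\big((\xi\oplus V')\otimes(\xi\oplus V'')\big)\oplus\R\cong N\xi\oplus T_v.\]
So $L\otimes(N\xi\oplus T_v)$ has a nowhere zero section over $X\times\RP^r$.

Let $U$ be any class in the $E$-cohomology of $(X\times\RP^r)^{(L-1)T_v}$. Let $\int U$ be its pullback along the zero section of $L\otimes T_v$ and the Pontryagin--Thom map $(\RP^{N-1}\times\RP^r)_+\to(X\times\RP^r)^{-T_v}$. The section shows that $y^m\int U=0$. By the K\"unneth sequence, the ring $E^0[[x,t]]/([2](x),[2](t),x^m,t^s)$ injects into $E^0(\RP^{2m-2}\times\RP^{2s-2})$. So it suffices to construct $U$ for the universal bundle $Q$, over $BU(a+b)\times\RP^\infty$, in such a way that $\int U$ has image $\Phi(f)$ in $D_1[[z_1,\ldots,z_{a+b}]]$.

We have $T_v=V'\otimes Q-V'\otimes V'$. The bundle $(L-1)\otimes V'\otimes Q$ is complex; let $U_1$ be its Thom class. Write $V'\otimes V'=2(\Lambda^2V'+a)+\Delta$, where $\Delta=\mathrm{Sym}^2V'-\Lambda^2V'-2a$. The virtual representation $\Delta$ vanishes on the diagonal subgroup of $O(2a)$, so $(L-1)\otimes\Delta$ has trivial Stiefel--Whitney classes. Its class $p_1/2$ is rationally zero and reduces to $w_4=0$. All torsion in $H^*(BO(2a)\times\RP^\infty;\Z)$ has order $2$, so $p_1/2=0$. Therefore $(L-1)\otimes V'\otimes V'$ has a Thom class $U_2$ over $BO(2a)\times\RP^\infty$.

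We now normalize these classes, restricting to tori and using coefficients in $D_1$. If a representation $V$ of a torus has no nonzero fixed vectors, the two zero sections assign to each Thom class of $(L-1)\otimes V$ a quotient of power series, which we call its Euler ratio. For a complex Thom class it is $e(L\otimes V)/e(V)$. The Euler ratio determines the Thom class.

Let $V'$ and $V$ be the standard representations of $SO(2)^a$ and $SO(2)^d$. By (\ref{p}), there is a Thom class $\widetilde U(V)$ of $(L-1)\otimes V'\otimes V$ with Euler ratio $\prod_{i,j}p(Z(z_i),Z(z_j'))$. It is multiplicative in $V$ and invariant under signed permutations of both sets of variables. For $d=a$, let $\widetilde U(V')$ be its restriction to the diagonal torus. Then $U_1=g_1\widetilde U(Q)$ and $U_2=g_2\widetilde U(V')$, where the units $g_1$ and $g_2$ are invariant under the Weyl group of $O(2a)\times U(a+b)$.

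Every such invariant comes from $BO(2a)\times BU(a+b)\times\RP^\infty$. Indeed, the invariants of signed permutations are the symmetric series in the $Z(z_i)$. Modulo the maximal ideal we have $z+\bar z=O(Z^2)$, since the curve is supersingular. So, modulo that ideal, $c_{2j}(V'\otimes\C)$ is the $j$-th elementary symmetric function of the $Z(z_i)$ plus terms of higher degree, and these Chern classes generate topologically.

Thus we may put $U=fg_2g_1^{-1}U_1U_2^{-1}$. The fixed points of the maximal torus of $U(a+b)$ on the Grassmannian of real $2a$-planes are the complex coordinate subspaces, indexed by the sets $K$. At such a point $Q=V'\oplus V''$, and $U$ restricts to $f(Z_K)\widetilde U(V'')$. By the localization formula, $\int U$ is the sum of the Euler ratios, which is $\Phi(f)$.
\end{proof}

For $f=1$ the next lemma is an analogue of the rigidity of the elliptic genus of a homogeneous space \cite{HSl}. The general case follows the pattern of Pragacz's Gysin formula for Schur $P$-functions \cite{Pragacz}.

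\begin{lemma}\label{hankel}
Let $0\leq\ell\leq a$, and let $m-\ell$ be divisible by a power of two which is at least $\max\{2,2\ell\}$. Put $e=\nu\binom{m-1-\ell}{b}$. There is $\varphi\in D$ of order $2\ell(\ell+1)$ such that $2^e\varphi\,y^m\in(x^m,t^s)$.
\end{lemma}

\begin{proof}
Over an algebraic closure of the fraction field of $D$, choose a coordinate $w$ on the $Z$-line in which the involution is $w\mapsto-w$. Then $p=\delta(w+w')/(w-w')$ with $\delta^2=1-\alpha\beta$. By \cite[III.1]{Macdonald}, in $a'+b$ variables the sum
\[d=\sum_{|K|=a'}\ \prod_{i\in K,\ j\notin K}p(Z_i,Z_j)\]
equals $\delta^{a'b}$ times the Gaussian binomial coefficient evaluated at $-1$. Take $a'=a-\ell$. Then $a'+b=m-1-\ell$ is odd and $a'b$ is even. So $d$ is a unit multiple of $\binom{(m-2-\ell)/2}{\lfloor b/2\rfloor}$, and hence of $2^e$.

The symmetric function $-\sum Z_i$ evaluates to $\zeta$, so $\zeta$ may be used as a coefficient. For $|K'|=\ell$ put
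\[g(Z_{K'})=\prod_{i,j\in K'}B(Z_i,Z_j)\prod_{i\in K'}B(Z_i,\zeta),\]
and let
\[f(Z_K)=\sum_{K'\subseteq K,\ |K'|=\ell}g(Z_{K'})\prod_{i\in K',\ j\in K\setminus K'}p(Z_i,Z_j).\]
This is a symmetric polynomial, as the denominators cancel. We sum first over $K\supseteq K'$ and then use the Cauchy--Binet formula:
\[\Phi(f)=d\sum_{|K'|=\ell}g(Z_{K'})\prod_{i\in K',\ j\notin K'}p(Z_i,Z_j)=\pm d\,\det(\omega_{i+j})_{0\leq i,j<\ell}.\]
Here $\omega_i$ is the sum of the residues of $Z^iB(Z,\zeta)\prod_jp(Z,Z_j)$ at the $Z_j$, that is, the coefficient of $Z^{-1}$ in its expansion at infinity.

Since $Q\oplus(\xi\otimes\C)$ is trivial, $p(Z,\zeta)\prod_jp(Z,Z_j)$ evaluates to $p(Z,0)^m=(1-\alpha/Z)^m$. Hence $\omega_i$ evaluates to
\[\binom m{i+2}(-\alpha)^{i+2}-\binom m{i+1}(-\alpha)^{i+1}\zeta.\]
Let $\varphi\in D$ be the determinant formed from these elements. It is a homogeneous integer polynomial in $\alpha$ and $\zeta$ of degree $\ell(\ell+1)$. Its coefficient at $\alpha^{\ell^2}\zeta^\ell$ is $\pm\det\binom m{i+j+1}$. By Lucas's theorem, this is congruent mod $2$ to $\det\binom\ell{i+j+1}=\pm1$. So $\varphi$ has order $2\ell(\ell+1)$, and Lemma \ref{genus} applies.
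\end{proof}

\begin{lemma}\label{residue}
Let $\varphi\in D$ have order $c_0$, and let $2^e\varphi\,y^m\in(x^m,t^s)$. Then
\[s\leq3e+2c_0+1+3\nu(m-i)\]
for some integer $i$ with $|i|\leq2e+c_0$.
\end{lemma}

\begin{proof}
Put $c=3e+c_0$ and assume that $s>c+c_0+1$. Write $x^mA\equiv2^e\varphi y^m\pmod{t^s}$. Then $A$ has order $c$, since otherwise the initial form of the difference would not be divisible by $t^s$.

Let $G=2-xtY$ be the relation in (\ref{D}). The derivation $\partial=G_x\partial_t-G_t\partial_x$ acts on $D$ and preserves the ideals $(x)$, $(t)$ and $(y)$. The element $\partial t=-t(Y+xY_x)$ has order $2$. Differentiate the congruence, multiply by $\varphi$, and cancel $x^m$. This gives
\begin{equation}\label{wronskian}
\varphi\,\partial A-A\,\partial\varphi+m\varphi A\left(\frac{\partial x}x-\frac{\partial y}y\right)\in(t^s).
\end{equation}

Let $\varpi^3=2$, and let $\mathcal O$ be the $\varpi$-adic completion of $\mathbb W[\varpi][[q]][q^{-1}]$. It is a discrete valuation ring with residue field $\F_4((q))$. Under the substitution $t=\varpi/q$, $x=\varpi w$, the equation $G/2=0$ reduces mod $\varpi$ to $u_0w(1+qw)=q^2$. This equation has a simple root of $q$-order $2$, so Hensel's lemma gives a homomorphism $D\to\mathcal O$.

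The monomial $x^jt^{c-j}$ maps to $\varpi^c$ times a unit whose reduction has $q$-order $3j-c$. These orders are distinct. So $A$ maps to $\varpi^c$ times a unit of $q$-order $3j-c$ for some $0\leq j\leq c$. Likewise, $\varphi$ maps to $\varpi^{c_0}$ times a unit of $q$-order $3j_0-c_0$ with $0\leq j_0\leq c_0$, and $x/y$ maps to a unit of $q$-order $3$. Therefore
\[g=\frac{Ax^m}{2^e\varphi y^m}\]
is a unit of $\mathcal O$ of $q$-order $3(m-i)$, where $i=e+j_0-j$. Note that $|i|\leq2e+c_0$.

On $\mathcal O$ the derivation $\partial$ corresponds to $(\partial t)\,d/dt$, which is a unit multiple of $\varpi\,d/dq$. The left-hand side of (\ref{wronskian}) is $\varphi A\,\partial g/g$. So $g^{-1}dg/dq$ is divisible by $\varpi^{s-c-c_0-1}$. The coefficient of $q^{-1}$ in this logarithmic derivative is the $q$-order $3(m-i)$. Hence $3\nu(m-i)\geq s-c-c_0-1$.
\end{proof}

Since $r\leq2s-1$, the last two lemmas give the following bound.

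\begin{proposition}\label{upper}
With $\ell$ and $e$ as in Lemma \ref{hankel},
\[\spn G_{k,n}\leq6e+8\ell(\ell+1)+1+6\max\{\nu(m-i)\mid|i|\leq2e+2\ell(\ell+1)\}.\]
\end{proposition}

\section{Application to vector fields}

The main theorem follows by combining the preceding sections.

\begin{theorem}\label{main}
Let $k,n\geq3$ be odd. Put $N=n+k$, $\kappa=\nu\binom Nk$ and
\[\mu=\max\{\nu(N-j)\mid0<|j|\leq4\kappa+4\}.\]
\begin{itemize}
\item[(a)] For an absolute constant $c$,
\[6\kappa-c\,\kappa^{5/6}\leq\spn G_{k,n}\leq6\kappa+6\mu+5.\]
\item[(b)] If $2^\kappa\geq2k^2$, then $\spn G_{k,n}\leq6\kappa+3k^2$.
\end{itemize}
\end{theorem}

\begin{proof}
For the lower bound we may assume that $k\leq n$ and that $\kappa$ is large. By Proposition \ref{filtration}, the class $\theta_{2r}$ has filtration at least $\kappa-\log_2r-3$. Let $r$ be the largest even integer for which this is at least $r/6+c_1r^{5/6}$. Then $r=6\kappa-O(\kappa^{5/6})$. Since $n\geq N/2\geq2^{\kappa-1}>2r+2$, Theorem \ref{vanishing} applies.

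For the upper bounds we use the notation of Section 5. Legendre's formula gives
\begin{equation}\label{legendre}
\kappa-1=\nu\left(\frac{m!}{a!\,b!}\right)=\nu(m)+\nu\binom{a+b}a.
\end{equation}
If $m$ is even, apply Proposition \ref{upper} with $\ell=0$. Here $e=\kappa-1-\nu(m)$, so the span is at most $6\kappa+6\mu-5$. If $m$ is odd, we may assume by symmetry that $\nu(a)\leq\nu(b)$, and we take $\ell=1$. Then $e=\kappa-1+\nu(a)-\nu(a+b)\leq\kappa-1$, so the span is at most $6(\kappa-1)+17+6(\mu-1)$. This proves (a).

For (b), choose $\ell\in\{0,\ldots,a\}$ with $\lambda=\nu(m-\ell)$ maximal. Then $\nu(m-i)\leq\nu(\ell-i)$ for the other $i\in\{0,\ldots,a\}$, so (\ref{legendre}) gives $\kappa-1\leq\lambda$. Hence $2^\lambda\geq k^2>2a(a+1)+a$. It follows that $\nu(m-i)=\nu(\ell-i)<\lambda$ whenever $i\neq\ell$ and $|i|\leq2a(a+1)$. Therefore $e=0$ and $\lambda=\kappa-1+\nu\binom a\ell\leq\kappa-1+\log_2a$. Proposition \ref{upper} now bounds the span by $6\lambda+8a(a+1)+1\leq6\kappa+3k^2$.
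\end{proof}

\begin{corollary}\label{cor}
Let $k,n\geq3$ be odd.
\begin{itemize}
\item[(a)] For each fixed $k$, we have $\spn G_{k,n}=(6+o(1))\kappa$ as $\kappa\to\infty$.
\item[(b)] If $n+k=2^s$, then $6s-O(s^{5/6})\leq\spn G_{k,n}\leq6s-5$.
\item[(c)] For all but $o(X^2)$ of the pairs with $k,n\leq X$,
\[\spn G_{k,n}=6\kappa+O(\kappa^{5/6})=(3+o(1))\log_2(n+k).\]
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) is immediate. In (b) we have $\kappa=s$, and Proposition \ref{upper} applies with $\ell=e=0$.

For (c), recall that $\kappa$ is the number of carries in the binary addition of $k$ and $n$. For independent random digits the carries form a symmetric two-state Markov chain. So $\kappa=(\frac12+o(1))\log_2X$ for almost all pairs. The inequality $\mu\geq2\log_2\log_2X$ confines $N$ to $O(\log X)$ residue classes modulo a power of two of size about $(\log_2X)^2$. So it holds for only $o(X^2)$ pairs.
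\end{proof}

The term $6\mu$ in Theorem \ref{main}(a) is also attained asymptotically, so the formula cannot be extended to all pairs $(k,n)$.

\begin{proposition}
If $k=2^j+1$ and $n=3\cdot2^j+1$ with $j\geq2$, then $\kappa=3$ and $\spn G_{k,n}=6j+O(j^{5/6})$.
\end{proposition}

\begin{proof}
The addition of $k$ and $n$ has three carries, and $N=2^{j+2}+2$. We may assume that $j$ is large. Then $\mu=j+2$, and Theorem \ref{main}(a) gives the upper bound. Apply Lemma \ref{localize} with $p=j+2$. The only summand has $h=2^{j-2}$, and its coefficient is divisible by $4$, so $\pi^*\theta_r=0$ whenever $l<p$. By Lemma \ref{frame}, the class $\theta_r$ has filtration at least $j+2-l$. Theorem \ref{vanishing} gives the lower bound as before.
\end{proof}

We end with a comparison with the classical bounds for $N=2^s$. The vector fields of \cite{LM} number at most $2s+1$. By Proposition \ref{filtration}, the mod $2$ Euler class of $L\otimes T$ vanishes for $r\leq2^{s-2}$, so Stiefel--Whitney classes cannot give an upper bound below $2^{s-2}$. Corollary \ref{cor}(b) replaces this exponential gap by the estimate $6s+O(s^{5/6})$, for every odd $k$ with $3\leq k\leq2^s-3$. The exact value of the span is not determined by these methods. Neither is its asymptotic value for general pairs in which $k$ and $n$ are both large and $\mu$ is not small compared with $\kappa$.

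\end{document}
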